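\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
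\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Completeness of the twisted period relation for the Taylor coefficients of hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the growth of the transcendence degree of the Taylor coefficients of hypergeometric integrals with respect to their exponents, at arbitrary and possibly resonant points. For Euler integrals with one exponent $\ve$ and a simple generic monodromy group, we prove that the twisted period relation is complete: beyond an order depending only on the rank and the dimension, the coefficients satisfy no further relations than those imposed by it and by the generic monodromy group. The result applies to GKZ systems.
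\end{abstract}

\section{Introduction}

Cho and Matsumoto \cite{CM} discovered that the period matrix $P(z;s)$ of a family of hypergeometric integrals with exponents $s$ is tied to $P(z;-s)$ by a bilinear identity, the twisted period relation. Matsubara-Heo and Takayama \cite{MT} made this identity computable, by characterizing the cohomology intersection matrix as the rational solution of a tensor connection, which they call the secondary equation. In applications the exponents are seldom generic. The Frobenius method in mirror symmetry and the dimensional regularization of Feynman integrals both expand $P$ around a resonant point. There the twisted period relation becomes an infinite sequence of quadratic relations among the Taylor coefficients; see \cite[\S4]{MT}, \cite{Lee} and \cite{DPSS}. This paper is about the converse question: \emph{are there any other relations?}

For fixed exponents, the algebraic relations are governed by the differential Galois group, which Beukers and Heckman \cite{BH} determined for ${}_rF_{r-1}$. Derivatives at a generic exponent are governed by the parametrized Galois theory of \cite{CS}. Neither theory sees the relations in question. They occur only where $s$ and $-s$ meet, and at such a point the monodromy group often degenerates, even to a unipotent group. The closest results that we know are those of Mahler \cite{Mahler} and V\"a\"an\"anen \cite{Vaa} on parameter derivatives of Bessel and Kummer functions, which concern particular confluent equations of order two.

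We answer the question in every rank and dimension. Let $t_k$ be the transcendence degree, over the rational functions in $z$, of the Taylor coefficients of order less than $k$. Our first result (Theorem \ref{thm:main}) is a formula for the leading term of $t_k$. It holds for every semisimple family of regular connections with contiguity relations, and at every finite set of exponents. Suppose, for instance, that the generic monodromy group has a simple derived algebra $\g$ and that its adjoint representation depends on all $n$ exponents. At a single point the formula then reads
\[
t_k=\frac{\dim\g}{|\Sigma|}\cdot\frac{k^n}{n!}+O(k^{n-1}),
\]
where $\Sigma$ is a finite group of rational linear symmetries of the exponents at that point. The twisted period relation corresponds to $-1\in\Sigma$. For $n=1$ no other symmetry is possible, so the twisted period relation has no analogue of higher order.

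Our second result (Theorem \ref{thm:complete}) is exact and uniform. Consider $d$-fold Euler integrals of rank $r$ with one exponent $\ve$, under the same hypothesis on $\g$. Then every relation among the coefficients follows from the generic monodromy group, the twisted period relation, and the relations of order less than $d+2r^9$. The bound does not involve the degrees or the coefficients of the integrand. For a GKZ system whose $A$-discriminant is a hypersurface, along a general line of exponents, the generic group contributes only the determinant (Corollary \ref{cor:GKZ}).

The proof regards the Galois group of all the coefficients as a subgroup of $GL_r$ over a power series ring, and shows that it is essentially open in a group defined over the ring of adjoint traces. This point of view is modelled on the theorems of Weisfeiler \cite{Weis} and Pink \cite{Pink} over arithmetic rings and local fields. We obtain openness from a trace identity of Razmyslov \cite{Raz}. We then compute the trace ring from the contiguity relations and the secondary equation; this step owes its setting to the periodic pencils of Etingof and Varchenko \cite{EV}. The uniform bound comes from the mixed Hodge theory of monodromy groups, developed by Hain \cite{Hain}. Our results concern functions of $z$ and not their values. We always assume that the generic monodromy is semisimple, which follows from the regularization condition for generic exponents.

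The paper is organized as follows. In \S2 we state and prove the formula for $t_k$. In \S3 we prove the completeness theorem and apply it to GKZ systems. In \S4 we treat the periods of $K3$ surfaces considered in \cite{MT}. The appendix contains the trace identity.

\section{The main theorem and its proof}

Let $B$ be a smooth connected complex affine variety, $\tilde B$ its universal covering and $\Gamma$ its fundamental group. A \emph{contiguous family} on $B$ is an $r\times r$ matrix $P(z;s)$, holomorphic on $\tilde B\times\C^n$, with $\det P\not\equiv0$ and the following properties.
\begin{itemize}
\item[(C1)] The matrix $(d_zP)P^{-1}$ is rational in $(z,s)$.
\item[(C2)] For each unit vector $e_j$ we have $P(z;s+e_j)=R_j(z;s)P(z;s)U_j(s)$, where $R_j$ is rational in $(z,s)$ and $U_j$ is meromorphic in $s$.
\item[(C3)] For all $a\in\C^n$ and all $\alpha$, the matrix $\partial_s^\alpha P(z;a)$ has moderate growth at infinity of $B$.
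\end{itemize}
Period matrices of Euler integrals are examples (\S3). So are the fundamental solutions of the periodic pencils of \cite{EV} with logarithmic poles, such as the Knizhnik--Zamolodchikov equations. We fix a finite set $\mathbf a\subset\C^n$ and put
\[
F_k=\C(B)\bigl(\partial_s^\alpha P_{ij}(z;a)\ :\ |\alpha|<k,\ a\in\mathbf a\bigr),\qquad t_k=\operatorname{tr.deg}_{\C(B)}F_k .
\]

Continuation along $\gamma\in\Gamma$ replaces $P$ by $P\rho(\gamma)$. By (C1), $\rho(\gamma)$ has entries in the field $\MM$ of meromorphic functions on $\C^n$. Choose $z_0$ with $\Delta(s)=\det P(z_0;s)\not\equiv0$. Then
\begin{equation}\label{bounded}
\Delta\cdot\rho(\gamma)\ \text{ is entire for every }\gamma\in\Gamma .
\end{equation}
We assume that $\rho$ is semisimple. The \emph{generic monodromy group} $G$ is the Zariski closure of $\rho(\Gamma)$ over $\MM$. A finite \'etale covering of $B$ does not change $t_k$, so we may and do assume that $G$ is connected. Write $\Lie G=\mathfrak z\oplus\g$, where $\mathfrak z$ is the center and $\g=\bigoplus_i\g_i$ is a sum of simple ideals. Put $D_i=\dim\g_i$ and
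\[
\tau_i(\gamma;s)=\tr\bigl(\Ad\rho(\gamma)\mid\g_i\bigr).
\]
By (\ref{bounded}), applied to all powers of $\gamma$, the eigenvalues of $\rho(\gamma)^{\pm1}$ are integral over the ring of convergent power series at any point. Hence $\tau_i(\gamma;s)$ is entire. Let $S_i$ be the quotient of $\C^n$ by the largest linear subspace along which all the $\tau_i(\gamma;\cdot)$ are constant. Put $n_i=\dim S_i$ and $\nu=\max_in_i$, with $\nu=0$ if $\g=0$.

A \emph{place} is a pair $v=(i,a)$ with $a\in\mathbf a$. We write $D_v=D_i$ and $n_v=n_i$. Two places $(i,a)$ and $(j,b)$ are \emph{equivalent} if there is a linear isomorphism $g:S_i\to S_j$ such that
\begin{equation}\label{equiv}
\tau_j(\gamma;b+gu)=\tau_i(\gamma;a+u)\qquad(\gamma\in\Gamma,\ u\in S_i).
\end{equation}
When the two places are both equal to $v$, these $g$ form a group $\Sigma_v$. Let $\VV$ be a set of representatives of the classes of places with $n_v=\nu$.

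\begin{thm}\label{thm:main}
Let $P$ be a contiguous family with semisimple monodromy $\rho$. The groups $\Sigma_v$ are finite, and the spaces $S_i$ and the maps $g$ in {\rm(\ref{equiv})} are defined over $\Q$. If $\nu=0$, then $t_k$ is bounded. If $\nu\geq1$, then
\begin{equation}\label{mainformula}
t_k=\Bigl(\sum_{v\in\VV}\frac{D_v}{|\Sigma_v|}\Bigr)\frac{k^\nu}{\nu!}+O(k^{\nu-1}).
\end{equation}
\end{thm}

Condition (\ref{equiv}) says that two regular connections are isomorphic for generic $u$, that is, that the secondary equation between them has an invertible rational solution. Thus only identities valid for all exponents contribute to the leading term. We shall see that $g$ must match the local exponents, so that there are finitely many candidates to test. Since a finite subgroup of $\Q^\times$ lies in $\{\pm1\}$, we obtain the following dichotomy.

\begin{cor}
Suppose that $n=\nu=1$, that $\g$ is simple of dimension $D$, and that $\mathbf a=\{a\}$. If $\tau(\gamma;a+\ve)=\tau(\gamma;a-\ve)$ for all $\gamma$, then $t_k=\frac12Dk+O(1)$. Otherwise $t_k=Dk+O(1)$.
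\end{cor}

We begin with the consequences of the contiguity relations.

\begin{prop}\label{prop:exponents}
Each $\g_i$ is absolutely simple. Moreover, there are finitely many elements $\gamma_x\in\Gamma$, independent of $i$, with the following property. For each $i$ there are affine functions $\lambda_{x,p}(s)$ such that
\begin{equation}\label{localtrace}
\tau_i(\gamma_x^j;s)=\sum_{p=1}^{D_i}\exp\bigl(2\pi\ii\,j\lambda_{x,p}(s)\bigr)\qquad(j\in\Z),
\end{equation}
and their linear parts $\ell_{x,p}$ have rational coefficients and span the dual space $S_i^*$.
\end{prop}

\begin{proof}
We use the following remark twice.
\begin{itemize}
\item[$(*)$] If the translations by a subgroup of finite index in $\Z^n$ extend to a finite extension $Z$ of $\C(s)$, then $Z=\C(s)$.
\end{itemize}
Indeed, the branch divisor is stable under these translations, hence empty, and $\C^n$ is simply connected.

Let $\NN$ be the connection in the $z$-direction over $\C(B)(s)$ defined by (C1). Let $\Bbbk\subset\C$ be a countable algebraically closed field over which the algebraic data of this proof are defined. We call $s^0\in\C^n$ very general if its coordinates are algebraically independent over $\Bbbk$ and it avoids a suitable countable union of analytic hypersurfaces. Specialization at $s^0$ is then an extension of constants $\Bbbk(s)\to\C$. By (C3) the specialized connection is regular, and hence so is $\NN$.

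\emph{Step 1: absolute simplicity.} Let $E$ be the $\C(s)$-algebra of rational horizontal endomorphisms of $\End\NN$. The fundamental solution $P$ gives a homomorphism
\[
E\otimes_{\C(s)}\MM\longrightarrow\End_\Gamma\bigl(\Mat_r(\MM)\bigr).
\]
It is injective, since horizontal sections that are independent over the constants are independent over the functions. At a very general point, the dimension of the left side is that of the space of rational solutions of a secondary equation, and the dimension of the right side is that of the space of its monodromy invariant solutions. These agree by regularity (cf.\ \cite[Lemma 2.5]{MT}). So the map is bijective, and $E$ is semisimple.

By (C2), each translation $s\mapsto s+e_j$ lifts to an automorphism of $E$, and a power of it fixes each field factor of the center. By $(*)$ the center is a product of copies of $\C(s)$. Hence the isotypic components of $\Mat_r(\MM)$ come from direct summands of $\End\NN$ and remain isotypic over $\overline\MM$. The irreducible module $\g_i$ lies in one of them, say the one coming from $\NN_i$. The simple ideals of $\g_i\otimes\overline\MM$ are pairwise non-isomorphic $\Gamma$-modules, so there is only one.

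The monodromy of $\NN_i$ has character $\mu\tau_i$ for some integer $\mu\geq1$. By (C2) the translations permute the characters $\tau_i$. So each $\tau_i$ is periodic with respect to a subgroup of finite index in $\Z^n$.

\emph{Step 2: the local exponents.} Cut $B$ by general hyperplanes to obtain a smooth curve $C$ such that $\pi_1(C)\to\Gamma$ is onto. Let $\bar C$ be its completion, and let $\gamma_x$ be a loop around $x\in\bar C\setminus C$. The exponents of $\End\NN$ at $x$ are algebraic functions of $s$, defined modulo $\Z$. By (C2) they are permuted by the translations, so they are rational functions by $(*)$. If $\lambda$ is one of them, then $\lambda(s+m)-\lambda(s)\in\Z$ for $m$ in a subgroup of finite index. The derivatives of $\lambda$ are therefore periodic rational functions, hence constant. So $\lambda$ is affine, with rational linear part. Taking the exponents of $\NN_i$, we obtain (\ref{localtrace}) at very general points, and then everywhere.

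\emph{Step 3: the $\ell_{x,p}$ span $S_i^*$.} If $\tau_i$ is constant in a direction $m$, then all $\ell_{x,p}(m)$ vanish by (\ref{localtrace}). Conversely, the common kernel of the $\ell_{x,p}$ is spanned by integer periods of $\tau_i$. Let $m$ be such a period in the kernel. We must show that $\tau_i$ is constant in the direction $m$.

At each $x$, choose the exponents so that no two differ by a nonzero integer. Let $\EE$ be the corresponding logarithmic extension of $\NN_i$ to $\bar C$ (\cite[II, 5.4]{Deligne}), without singularities on $C$. It is unique, so it is defined over $\Bbbk(s)$. Spread it out to a family $\EE_s$ over a Zariski open subset of $\C^n$ defined over $\Bbbk$. By continuity, the monodromy of every $\EE_s$ has character $\mu\tau_i(\cdot\,;s)$.

Fix a very general $s^0$. Since $\bar C$ is complete, the set
\[
\{t\in\C\ :\ \text{there is a nonzero horizontal morphism }\EE_{s^0}\to\EE_{s^0+tm}\text{ on }\bar C\}
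\]
is constructible. It contains $\Z$. Indeed, for $t\in\Z$ all composition factors of the two monodromy representations are isomorphic, so there is a nonzero morphism of local systems. It extends to $\bar C$ because the two connections have the same exponents. The set is therefore cofinite. For small $t$ the character $\tau_i(\cdot\,;s^0+tm)$ is irreducible, so a nonzero morphism forces it to equal $\tau_i(\cdot\,;s^0)$. By analyticity and the density of very general points, $\tau_i$ is constant in the direction $m$.
\end{proof}

For a place $v=(i,a)$, let $\OO_v\subset\C[[s-a]]$ be the ring of formal power series on $S_i$, in the variable $u=s-a$. Let $T\subset\prod_v\OO_v$ be the closed $\C$-subalgebra generated by the tuples $(\tau_i(\gamma;a+u))_{(i,a)}$ for $\gamma\in\Gamma$. We denote by $T_v$ its projection to $\OO_v$.

\begin{prop}\label{prop:trace}
\begin{itemize}
\item[\rm(1)] The group $\Sigma_v$ is finite, and $c_v\OO_v^{\Sigma_v}\subset T_v\subset\OO_v^{\Sigma_v}$ for some $c_v\neq0$. Every $g$ as in {\rm(\ref{equiv})} is defined over $\Q$.
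\item[\rm(2)] If $v,w$ are inequivalent and $n_v=n_w$, there is $t\in T$ with $t_v\neq0$ and $t_w=0$.
\end{itemize}
\end{prop}

\begin{proof}
Modulo terms of order at least $k$, the tuple of traces (\ref{localtrace}) is a finite sum $\sum\zeta^jj^m c_{\zeta,m}$, where the $c_{\zeta,m}$ do not depend on $j$. The functions $j\mapsto\zeta^jj^m$ are linearly independent. So each $c_{\zeta,m}$ lies in the span of the traces modulo terms of order at least $k$. Summing over $\zeta$ and letting $k\to\infty$, we see that $T$ contains the tuples $\sigma_{x,m}$ of power sums
\[
(\sigma_{x,m})_v=\sum_{p}\ell_{x,p}(u)^m .
\]
A map $g$ as in (\ref{equiv}) matches the components of every element of $T$. So it matches the forms $\ell_{x,p}$ of the two places up to order, and it is defined over $\Q$.

(1) Let $\Lambda\subset\C[S_i]$ be the graded subalgebra generated by the $(\sigma_{x,m})_v$. The polynomial $\prod_{x,p}(X-\ell_{x,p})$ has coefficients in $\Lambda$, and its roots span $S_i^*$. Hence $\C[S_i]$ is finite over $\Lambda$, and $\C(S_i)$ is the splitting field of this polynomial over $\Frac\Lambda$. Its Galois group $\Sigma^0$ permutes the roots, so it acts linearly. The ring $\C[S_i]^{\Sigma^0}$ is finite and birational over $\Lambda$, so a nonzero homogeneous element multiplies it into $\Lambda$.

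We complete these graded rings. We find that $\OO_v=\hat\Lambda[\ell_{x,p}]$ is finite over $\hat\Lambda$, and that $\Frac\hat\Lambda=(\Frac\OO_v)^{\Sigma^0}$. Now $\hat\Lambda\subset T_v\subset\OO_v$. So $\Sigma_v$ is exactly the subgroup of $\Sigma^0$ fixing $T_v$, and $\Frac T_v=(\Frac\OO_v)^{\Sigma_v}$ by Galois theory. Thus $\OO_v^{\Sigma_v}$ is finite and birational over $T_v$, which gives $c_v$. We also see that $T_v$ is a Noetherian domain of dimension $n_v$.

(2) If there is no such $t$, the projections induce a surjection $\varphi:T_w\to T_v$. It is an isomorphism, since both rings are domains of the same dimension. It maps $(\sigma_{x,m})_w$ to $(\sigma_{x,m})_v$. Hence it extends to an isomorphism of the splitting fields $\Frac\OO_w\to\Frac\OO_v$ which maps the forms $\ell_{x,p}$ of $w$ onto those of $v$. This extension maps $\OO_w=T_w[\ell_{x,p}]$ onto $\OO_v$, and linear forms onto linear forms. It is therefore a linear substitution. As it maps traces to traces, $v$ and $w$ are equivalent.
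\end{proof}

We now introduce the Galois group of the Taylor coefficients. Put $\OO=\prod_{a\in\mathbf a}\C[[s-a]]$, let $\m$ be its radical, and let $K=\prod_aK_a$ be its total ring of fractions. The order of a power series extends to a valuation $\ord$ on $K_a$. The order of a tuple or a matrix is the minimum of the orders of its entries. A $K$-linear map lowers orders by at most a constant. On a finitely generated $\OO$-submodule of $K^N$, the order defines the $\m$-adic topology, which is linearly compact. In particular, continuous linear maps between such modules send closed subspaces to closed subspaces.

Let $\RR\subset\Mat_r(K)$ be the $\OO$-span of $\rho(\Gamma)$. It is an algebra, and a finitely generated $\OO$-module by (\ref{bounded}). Let $G_k$ be the Zariski closure \emph{over $\C$} of the image of $\Gamma$ in $(\RR/\m^k\RR)^\times$. We put
\[
L=\varprojlim_k\Lie G_k\subset\RR,\qquad h(k)=\dim_\C L/\{\xi\in L:\ord\xi\geq k\}.
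\]
Then $L$ is a closed Lie algebra over $\C$, it is stable under $\Ad\Gamma$, and it maps onto each $\Lie G_k$. For $v=(i,a)$ we write $\g_v=\g_i\otimes K_a$, and we denote its Killing form by $\kappa_v$.

\begin{prop}\label{prop:L}
\begin{itemize}
\item[\rm(1)] Let $\F$ be a field containing $F_k$, and let $g\in G_k(\F)$. Then the coefficients of $Pg$ of order less than $k$ satisfy all polynomial relations over $\C(B)$ satisfied by those of $P$. Moreover $h(k-c)\leq t_k\leq h(k)$, where $c$ is the largest order of $\det P$ at a point of $\mathbf a$.
\item[\rm(2)] We have $L\subset\Lie G\otimes K$. The projection of $L$ to $\mathfrak z\otimes K$ is finite dimensional over $\C$, and its projection to $\g_v$ spans $\g_v$ over $K_a$.
\item[\rm(3)] For $\xi,\eta\in L$, the tuple $(\kappa_v(\xi_v,\eta_v))_v$ lies in $T$.
\end{itemize}
\end{prop}

\begin{proof}
(1) For $y\in\RR$, the matrix $Py$ is a power series at each $a$. The coefficients of order less than $k$ of all the $Py$ span a finite dimensional space of functions of moderate growth, stable under monodromy. With their derivatives they generate a Picard--Vessiot extension of $\C(B)$, which contains $F_k$ and belongs to a regular connection. Its Galois group is the Zariski closure of the monodromy (\cite[Theorem 5.8]{vdPS}), hence the image of $G_k$. An element of $L$ of order at least $k$ acts by zero. So $t_k\leq h(k)$.

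An element $g\in G_k(\C)$ acts as a field automorphism sending $P$ to $Pg$ modulo $\m^k$. Since $G_k(\C)$ is Zariski dense in $G_k\otimes\F$, the first assertion follows. In particular $t_k$ is at least the dimension of the orbit of $P\bmod\m^k$ under $G_k$. The tangent map of the orbit is $\xi\mapsto P\xi\bmod\m^k$, and $\ord(P\xi)\geq k$ implies $\ord\xi\geq k-c$. So this dimension is at least $h(k-c)$.

(2) Take a polynomial over $\OO$ that vanishes on $\rho(\Gamma)$. After multiplication by a power of $\Delta$, it defines polynomial maps $\RR/\m^k\RR\to\OO/\m^k$. These vanish on $G_k$, so its differential at $1$ vanishes on $L$. Hence $L\subset\Lie G\otimes K$.

Let $\Gamma'\subset\Gamma$ be the inverse image of the identity component $G_1^\circ$. It has finite index, so it is generated by finitely many elements, say $N$. The kernel of $G_k\to G_1$ is unipotent, hence connected, so $\Gamma'$ is dense in $G_k^\circ$. The abelianization of $G_k^\circ$ is thus the product of a torus of dimension at most $\dim G_1$ and a vector group of dimension at most $N$. Therefore the closure of $[L,L]$ has finite codimension in $L$, and it projects to zero in the center.

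If the projection of $L$ to $\g_v$ were zero, each $G_k^\circ$ would fix the image of $\g_v\cap\RR$ in $\RR/\m^k\RR$. Since $\g_v\subset K\RR$, the group $\Gamma'$ would act trivially on $\g_v$. This is impossible, as $\Gamma'$ is dense in $G$. So the projection is nonzero and $\Gamma$-stable, and it spans $\g_v$.

(3) The linear span of $\Ad\Gamma$ in $\End_\C(\RR/\m^k\RR)$ contains $\Ad G_k$, and hence $\ad\Lie G_k$. So $\ad\xi\circ\ad\eta$ is a limit of operators coming from the group algebra $\C[\Gamma]$. We conclude by taking traces on the $\g_v$.
\end{proof}

The next proposition is the openness statement.

\begin{prop}\label{prop:open}
Let $v\in\VV$. There is a basis $\eta_1,\dots,\eta_{D_v}$ of $\g_v$ with the following property. Every element of $\bigoplus_j\OO_v^{\Sigma_v}\eta_j$ is the $v$-component of an element of $L$ whose $w$-component vanishes for all $w\in\VV\setminus\{v\}$ with $D_w\leq D_v$.
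\end{prop}

\begin{proof}
Put $D=D_v$ and $\VV'=\{w\in\VV:D_w\leq D\}$. Let $I\subset\C[\Gamma]$ be the span of the values of the Capelli polynomial $c_D$ of the appendix. It is a two-sided ideal. We let $\C[\Gamma]$ act on $L$ through $\Ad$, and we let $Y$ be the closure of the projection of $I\cdot L$ to $\prod_{w\in\VV'}\g_w$. The projection of $L$ is closed, so it contains $Y$.

By Lemma \ref{lem:Capelli} (1), $Y_w=0$ if $D_w<D$. By Lemma \ref{lem:Capelli} (3), for $\theta\in I$ and $\gamma\in\Gamma$ there is a single $\theta'\in I$ which acts as $\tau_w(\gamma)\theta$ on $\g_w$ for all $w$ with $D_w=D$. Hence $Y$ is a $T$-module.

Since $\g_v$ is absolutely irreducible, $\C[\Gamma]$ spans $\End\g_v$ over $K_a$. As $c_D$ is multilinear, Lemma \ref{lem:Capelli} (2) shows that $I$ acts nontrivially on $\g_v$. By Proposition \ref{prop:L} (2), $Y_v\neq0$. Being $\Gamma$-stable, $Y_v$ contains a basis $\eta_j'$ of $\g_v$. Taking a product of elements given by Proposition \ref{prop:trace} (2), we find $t\in T$ with $t_v\neq0$ and $t_w=0$ for all $w\in\VV\setminus\{v\}$. Then $tY\subset Y$, and we can take $\eta_j=c_vt_v\eta_j'$.
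\end{proof}

\noindent
(Proof of Theorem \ref{thm:main}) The first assertion has been proved. By Proposition \ref{prop:L} (1), it remains to estimate $h(k)$. If $n_v\geq1$, Molien's formula gives
\begin{equation}\label{Molien}
\dim_\C\OO_v^{\Sigma_v}/\{\ord\geq k\}=\frac{k^{n_v}}{|\Sigma_v|\,n_v!}+O(k^{n_v-1}).
\end{equation}
If $n_v=0$, then $\OO_v=\C$. A bounded shift of $k$ does not affect these estimates.

For the lower bound, order $\VV$ so that $D_v$ is nondecreasing. The elements given by Proposition \ref{prop:open} vanish at all earlier places. So their contributions to $h(k)$ add up, and the contribution of $v$ is $D_v$ times (\ref{Molien}).

For the upper bound, fix a place $v$ and choose $\xi^1,\dots,\xi^{D_v}\in L$ whose $v$-components form a basis of $\g_v$. The functions $\kappa_v(\cdot\,,\xi^j_v)$ are linear coordinates on $\g_v$. By Proposition \ref{prop:L} (3), they take values in $\OO_v^{\Sigma_v}$ on $L$. Suppose that $w$ is equivalent to $v$. The same proposition shows that, for all $\xi,\eta\in L$, the series $\kappa_w(\xi_w,\eta_w)$ is obtained from $\kappa_v(\xi_v,\eta_v)$ by a fixed invertible linear substitution. So the $\xi^j_w$ form a basis of $\g_w$, their Gram determinant being nonzero, and the coordinates of $\xi_w$ and $\xi_v$ have the same orders. Thus each class in $\VV$ contributes at most $D_v$ times (\ref{Molien}). The places with $n_v<\nu$ contribute $O(k^{\nu-1})$, and the center contributes $O(1)$. If $\nu=0$, all contributions are bounded. \qed

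\section{Euler integrals and completeness of the twisted period relation}

Let $X\to B$ be a smooth affine morphism of relative dimension $d$, and let $f_0,f_1,\dots,f_n$ be invertible functions on $X$. We put
\[
\Phi=f_0^{1/2}f_1^{s_1}\cdots f_n^{s_n},\qquad q_j=e^{2\pi\ii s_j}.
\]
The factor $f_0^{1/2}$ allows half-integral exponents, and one may take $f_0=1$. We shrink $B$ so that the family is topologically locally trivial. Let $r$ be the rank of the $d$-th twisted homology of a fiber $X_z$ for generic $s$. We choose $r$ compact cycles $\delta_j$ on the covering of $X_z$ on which $\Phi$ is single-valued, and $r$ algebraic relative $d$-forms $\omega_i$, which give bases for generic $s$. The period matrix
\[
P(z;s)=\Bigl(\int_{\delta_j}\Phi\,\omega_i\Bigr)_{i,j}
\]
is entire in $s$, and it is a contiguous family. Indeed, (C1) is the Gauss--Manin connection, and (C2), with $U_j=1$, is multiplication by $f_j$ on twisted cohomology. Condition (C3) is the regularity theorem \cite[II, 7.9]{Deligne}, applied to the integrands $\Phi\prod_j(\log f_j)^{\alpha_j}$. The entries of $\rho$ lie in $\C(q)$.

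We assume the regularization condition of \cite{MT} \emph{for generic $s$ only}: the map from compactly supported twisted cohomology of $X_z$ to twisted cohomology is bijective. This holds whenever $(f_1,\dots,f_n):X_z\to\Gm^n$ is proper, because $\Phi$ then has nontrivial monodromy around every divisor at infinity. Under this condition, the monodromy at a general torsion point $q$ is a summand of a polarizable variation of pure Hodge structure, hence semisimple (\cite[4.2.6]{HodgeII}). Such points are Zariski dense, so $\rho$ is semisimple and Theorem \ref{thm:main} applies. The twisted period relation (\cite{CM}, \cite[\S2]{MT}) is
\begin{equation}\label{TPR}
{}^tP(z;s)\;{}^tI_{ch}(z;s)^{-1}\,P(z;-s)=I_h(s).
\end{equation}
Here the intersection matrices $I_{ch}$ and $I_h$ are generically invertible, $I_{ch}$ is rational in $z$, and $I_h$ does not depend on $z$.

Now let $n=1$ and $\mathbf a=\{0\}$, and write $\ve$ for $s$. Put $\tilde\ve=2\pi\ii\,\ve$. Let $H$ be the $d$-th homology of $X_z$ with coefficients in the $\Q[[\tilde\ve]]$-local system of $\Phi$, modulo torsion. It is free of rank $r$. We say that $P$ is \emph{normalized} if the $\delta_j$ form a basis of $H$ and $\det P(z;0)\not\equiv0$. In this case $\rho(\Gamma)\subset GL_r(\C[[\ve]])$.

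Normalization is always possible if we allow forms with coefficients in $\C(B)[\ve^{-1}]$. First choose the $\delta_j$ by Nakayama's lemma. If $P(z;0)$ is singular, its column space is invariant under monodromy, hence defined over $\C(B)$ by regularity. So $yP(z;0)=0$ for some rational row vector $y\neq0$. Replacing a suitable row by $\ve^{-1}yP$ lowers the order of $\det P$, and we repeat.

\begin{thm}\label{thm:complete}
Let $P(z;\ve)$ be normalized. Suppose that $\g$ is simple of dimension $D$ and that the adjoint monodromy depends on $\ve$, that is, $\nu=1$. Let $G'$ be the derived group of $G$, and put
\[
k_0=d+2rD^4\ \leq\ d+2r^9 .
\]
\begin{itemize}
\item[\rm(1)] We have $t_{k+2}=t_k+D$ for all $k\geq k_0$.
\item[\rm(2)] Let $\F$ be a field containing all the $F_k$. Let $Q\in\Mat_r(\F[[\ve]])$ satisfy
\[
{}^tQ(\ve)\,{}^tI_{ch}^{-1}\,Q(-\ve)=I_h,\qquad P^{-1}Q\in G',\qquad Q\equiv P\bmod\ve^{k_0}.
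\]
Then the coefficients of $Q$ satisfy every polynomial relation over $\C(B)$ satisfied by the coefficients of $P$.
\end{itemize}
When $G'=SL_r$, the second condition in {\rm(2)} is simply $\det Q=\det P$.
\end{thm}

The uniform bound rests on the following lemma, which is in the spirit of \cite{Hain}.

\begin{lem}\label{lem:Hodge}
The module $H_\C=H\otimes\C[[\ve]]$ has a grading, which we call depth, such that $\ve$ has depth $2$ and $H_\C$ has a homogeneous basis with depths in $[0,2d]$. The Lie algebra $L$ is the product of its homogeneous parts. It is topologically generated by the parts of depths $0,1,\dots,2r$.
\end{lem}

\begin{proof}
We restrict to the curve $C$ of \S2, which does not change $L$. The local system of $f_1^\ve$ modulo $\tilde\ve^m$ is the pull-back of the logarithm variation on $\Gm$, in which $\tilde\ve$ has type $(-1,-1)$. By \cite{Saito}, the homology groups of $X_z$ with coefficients in the local system of $\Phi$ modulo $\tilde\ve^m$ form a projective system of admissible variations of mixed Hodge structure on $C$. Multiplication by $\tilde\ve$ is a morphism of type $(-1,-1)$. We pass to the limit and divide by the kernel of a high power of $\tilde\ve$. We see that each $H_k=H/\tilde\ve^kH$ is an admissible variation. The weights of $H_1$ lie in $[-2d,0]$, since it is a subquotient of the $d$-th homology at $\ve=0$. We define depth as minus the weight in Deligne's functorial splitting. This gives the first assertion.

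Let $\bar G_k$ be the Zariski closure of the monodromy on $H_k$, and let $\mathfrak l_k$ be its Lie algebra, so that $L=\varprojlim\mathfrak l_k\otimes\C$. We use two results of \cite{DE}.
\begin{itemize}
\item[(a)] The Tannaka group $\Pi$ of admissible variations on $C$ is an extension of the Tannaka group of graded-polarizable mixed Hodge structures by the Zariski closure $\Pi^{\rm geo}$ of $\pi_1(C)$ (\cite[Corollary 4.7]{DE}).
\item[(b)] The class in $H^1(C,V)$ of an admissible extension of $\Q(0)$ by $V$ is a Hodge class of weight $0$ (\cite[Lemma 4.3]{DE}).
\end{itemize}
By (a), $\Pi$ normalizes $\bar G_k$. So $\mathfrak l_k$ is a subvariation of $W_0\End H_k$, and it is graded by nonnegative depths. Put $\nn=W_{-1}\mathfrak l_k$. The group $\bar G_k/\exp\nn$ acts faithfully and semisimply on $\gr^WH_k$, so it is reductive. It suffices to prove that $j\leq2r$ whenever $V=\gr^W_{-j}(\nn/[\nn,\nn])$ is nonzero.

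The space $Z=H^1(\bar G_k,V)=\Hom_{\bar G_k}(\nn/[\nn,\nn],V)$ is a mixed Hodge structure by (a). By reductivity, $\gr_0^WZ$ contains the identity of $V$. The tautological class in $H^1(\Pi^{\rm geo},V\otimes Z^\vee)$ is $\Pi$-invariant. Since $\operatorname{Ext}^2$ vanishes for mixed Hodge structures, the Hochschild--Serre sequence lifts it to an admissible extension. By (b), the restriction map $Z\to H^1(C,V)$ is a morphism of mixed Hodge structures. It is injective by Zariski density. So the weight $0$ occurs in $H^1(C,V)$.

On the other hand, $V$ is a subquotient of a sum of Tate twists of $\End(\gr^WH_1)$. The Jordan blocks of its local monodromies therefore have size at most $b=2r-1$. By \cite{Zucker}, the intersection cohomology in $H^1(C,V)$ has weight $1-j$, and the local terms at the punctures have weights at most $b+1-j$. Hence $j\leq b+1=2r$.
\end{proof}

\noindent
(Proof of Theorem \ref{thm:complete}) We regard $\g$ as a Lie algebra over $K=\C((\ve))$, and put
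\[
\uu=\{\xi\in\g\ :\ {}^t\xi(\ve)I_h+I_h\,\xi(-\ve)=0\}.
\]
This is a vector space over $\C((\ve^2))$ with $\uu\cap\ve\uu=0$. So its dimension is at most $D$. By (\ref{TPR}) we have ${}^t\rho(\gamma;\ve)I_h\rho(\gamma;-\ve)=I_h$. These are polynomial equations over $\C$ in the Taylor coefficients of $\rho(\gamma)$, so $L\cap\g\subset\uu$. We claim that
\begin{equation}\label{exact}
\{\xi\in L:\ord\xi\geq k\}=\{\xi\in\uu:\ord\xi\geq k\}\qquad(k\geq k_0).
\end{equation}

Let $\mathcal A\subset\End_K\g$ be the closure of the image of $\C[\Gamma]$. It contains $\ad L$ and preserves $L\cap\g$. Since $\nu=1$ and the $\ell_{x,p}$ are rational, some power sum $\sigma_{x,2}$ is a positive multiple of $\ve^2$. By the proof of Proposition \ref{prop:trace}, it is a limit of traces of elements of $\C[\Gamma]$. So $\ve^2$ is the trace of an element of $\mathcal A$. By Lemma \ref{lem:Capelli} (3), we get $\C[[\ve^2]]\theta\subset\mathcal A$ for every value $\theta$ of $c_D$ on $\mathcal A$.

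Call the homogeneous elements of $L$ of depth at most $2r$ generators, and call a product of their adjoint actions a word. By Lemma \ref{lem:Hodge} and Proposition \ref{prop:L} (2), the words span $\End_K\g$. The span of the words of length at most $l$ grows strictly with $l$ until it stabilizes. So the words of length less than $D^2$ span $\End_K\g$. Likewise, the words of length less than $D$, applied to any nonzero vector, span $\g$.

Choose a nonzero value $\theta$ of $c_D$ whose $2D^2+1$ arguments are words of length less than $D^2$. Choose a nonzero bracket $\eta$ of two generators, and a word $w$ of length less than $D$ with $\theta w\eta\neq0$. Finally, choose words $w_1,\dots,w_D$ of length less than $D$ such that the elements $\xi_j=w_j\theta w\eta$ form a basis of $\g$. They are homogeneous, of depth at most
\[
2r\bigl(2(D-1)+(2D^2+1)(D^2-1)+2\bigr)\leq4rD^4 .
\]
We have $\bigoplus_j\C[[\ve^2]]\xi_j\subset L\cap\g\subset\uu$. By dimension, $\uu=\bigoplus_j\C((\ve^2))\xi_j$.

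By Lemma \ref{lem:Hodge}, a matrix of order at least $k_0$ has components only in depths at least $2k_0-2d=4rD^4$. Suppose that it lies in $\uu$. The elements $\ve^{2m}\xi_j$ with $m<0$ have smaller depth, so they do not occur in its expansion, and the matrix lies in $L$. Conversely, suppose that it lies in $L$. Since $4rD^4>2r$, it lies in the closure of $[L,L]$, hence in $L\cap\g\subset\uu$. This proves (\ref{exact}).

Since $P$ is normalized, $t_k=h(k)$ by Proposition \ref{prop:L} (1). The right side of (\ref{exact}) is a free $\C[[\ve^2]]$-module of rank $D$, and replacing $k$ by $k+2$ multiplies it by $\ve^2$. This gives (1).

For (2), put $g=P^{-1}Q$. Then $g\in G'$, $g\equiv1\bmod\ve^{k_0}$, and ${}^tg(\ve)I_hg(-\ve)=I_h$. So $\log g$ has order at least $k_0$ and satisfies the linear equations defining $\uu$. By (\ref{exact}), its reduction modulo $\ve^k$ is a nilpotent element of $\mathfrak l_k\otimes\F$. Hence $g\bmod\ve^k$ lies in $\bar G_k(\F)$ for every $k$. We may assume that $\F$ is algebraically closed, and then this element lifts to $G_k(\F)$. We conclude by Proposition \ref{prop:L} (1). \qed

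\bigskip

We apply the theorem to the integrals of \cite[\S3]{MT}. Let $h_1,\dots,h_p$ be Laurent polynomials in $x_1,\dots,x_d$ whose coefficients $z$ are independent variables. Put $n=p+d$, $f_0=1$ and $(f_1,\dots,f_n)=(h_1,\dots,h_p,x_1,\dots,x_d)$. These functions embed $X_z$ as a closed subvariety of $\Gm^n$, so the regularization condition holds. Let $A$ be the Cayley matrix, and assume that its columns generate $\Z^n$. Then $r$ is the normalized volume of $A$.

\begin{cor}\label{cor:GKZ}
Suppose that the $A$-discriminant variety is a hypersurface. Let $m\in\Z^n$ lie outside a certain finite union of hyperplanes. Then the Euler integrals with exponents $s=\ve m$ satisfy the hypotheses of Theorem \ref{thm:complete}, with $G'=SL_r$. Hence all algebraic relations among their Taylor coefficients follow, in the sense of that theorem, from the twisted period relation, the determinant, and the relations of order less than $d+2r^9$. In particular $t_k=\frac12(r^2-1)k+O(1)$.
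\end{cor}

\begin{proof}
We first show that $G=GL_r$ for the family with $n$ exponents, by a reflection argument of the kind used in \cite{BH} and \cite{Katz}. At a general point of the discriminant, the hypersurfaces $h_l=0$ have a single nondegenerate tangency, which involves all of them, and the proper faces of $A$ are nondegenerate (\cite[Chapters 1 and 9]{GKZbook}). By Pham's formula \cite{Pham}, the local monodromy is a pseudo-reflection with special eigenvalue $\pm q_1\cdots q_p$. So the connected group $G$ contains a torus conjugate to $\operatorname{diag}(t,1,\dots,1)$. A connected irreducible group containing such a torus is $GL_r$ (\cite[Theorem 1.1]{Katz}). It remains to prove that $G$ is irreducible.

The full monodromy group is irreducible by \cite{GKZ}. So it permutes the isotypic components of $G$ transitively, and the pseudo-reflections show that these have multiplicity one. Step 1 in the proof of Proposition \ref{prop:exponents} applies to $\NN$ itself. It shows that the projectors are rational in $(z,s)$ on a finite covering of $B$, and that they commute with the contiguity operators of $M\Z^n$ for some $M\geq1$.

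Fix a general $z$. As a module over $\C(s)$ and these operators, the twisted cohomology is a localization of the Mellin transform of the direct image of $\OO_{X_z}$ under $(f_1^M,\dots,f_n^M)$. No nontrivial translation of $\Gm^n$ preserves $X_z$, because the columns of $A$ generate $\Z^n$. So this map is finite and birational onto its image, and the direct image is a simple $\mathcal D$-module. Its localization is simple as well. Hence there is only one projector, and $G=GL_r$.

There is therefore a nonzero Laurent polynomial $\Theta(q)$ with the following property. Where $\Theta\neq0$, the regularization condition holds, $\rho$ specializes to the monodromy of the twisted homology, and $\Ad\rho(\Gamma)$ spans $\End\mathfrak{sl}_r$. For $m$ outside finitely many hyperplanes, $\Theta(t^m)\not\equiv0$ and $m_1+\dots+m_p\neq0$. The monodromy along $s=\ve m$ then acts irreducibly on $\mathfrak{sl}_r$, and it contains a pseudo-reflection whose eigenvalue depends on $\ve$. So $G'=SL_r$ and $\nu=1$.
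\end{proof}

\begin{exa}\rm
Let $\Phi=\prod_{j=1}^n(x-z_j)^{s_j}$ with $n\geq3$, as in \cite{CM}. We expand at $s=0$ in all the exponents. Here $r=n-1$. The monodromy is irreducible, and it is generated by pseudo-reflections with special eigenvalues $q_iq_j$. Each of them generates a dense subgroup of a torus, so $G=GL_r$. The forms $\theta_{ij}=s_i+s_j$ span the dual of $\C^n$, so $\nu=n$. An element of $\Sigma$ must send each $\theta_{ij}$ to $\pm\theta_{ij}$, and $-1\in\Sigma$ by (\ref{TPR}).

If $n\geq4$, the relations $\theta_{ij}+\theta_{kl}=\theta_{ik}+\theta_{jl}$ force all the signs to agree. So $\Sigma=\{\pm1\}$, and for Lauricella's $F_D$ we obtain
\[
t_k=\frac{n(n-2)}{2}\cdot\frac{k^n}{n!}+O(k^{n-1}).
\]

If $n=3$, the three forms $\theta_{ij}$ are independent. By Fricke's theorem on traces of $2\times2$ matrices, every $\tau(\gamma;s)$ is a polynomial in the three functions $\cos\pi\theta_{ij}$. So $\Sigma=\{\pm1\}^3$, and for Gauss's function we obtain $t_k=k^3/16+O(k^2)$.
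\end{exa}

\section{The period integrals of a family of K3 surfaces}

The example of \cite[\S4]{MT}, which deforms the periods studied in \cite{NS}, is
\[
\int\Bigl(x+\frac{z_5}{x}+y+\frac1y+z_4\Bigr)^{-1/2}(xy)^{\ve}\,\frac{dx\wedge dy}{xy}.
\]
It has rank $4$. In \cite{MT} a quadratic relation is derived for it on the curve $z_5=1$, together with its limit at $\ve=0$. We now count the relations in all orders.

Up to powers of $z_4$ and $z_5$ and a constant factor, one of the series solutions is Appell's function
\[
F_4\Bigl(\tfrac14+\ve,\tfrac34+\ve;1+\ve,1+\ve;\ \frac{4z_5}{z_4^2},\frac{4}{z_4^2}\Bigr).
\]
Put $4z_5/z_4^2=u(1-v)$ and $4/z_4^2=v(1-u)$. By Bailey's formula \cite{Bailey}, this function equals $F(u)F(v)$, where
\[
F={}_2F_1\bigl(\tfrac14+\ve,\tfrac34+\ve;1+\ve;\,\cdot\,\bigr).
\]
Up to sign, the exponent differences of $F$ are $\ve,\ve,\frac12$. So for generic $\ve$ its monodromy is dense in $PGL_2$, and its adjoint traces are even functions of $\ve$ by Fricke's theorem.

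On the surface with coordinates $(z_4,z_5)$ we therefore have $\g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and $\Sigma_v=\{\pm1\}$ at both places. The two places are inequivalent: a loop around $u=0$ has a nonconstant trace on the first factor and acts trivially on the second. On the curve $z_5=1$ we have $u=v$, so there is a single factor $\mathfrak{sl}_2$. Theorem \ref{thm:main} gives
\[
t_k=3k+O(1)\quad\text{on the surface},\qquad t_k=\tfrac32k+O(1)\quad\text{on the curve }z_5=1 .
\]
Thus, of the $16k$ coefficients of order less than $k$ on the curve, the product structure leaves $3k+O(1)$ independent ones, and the twisted period relation removes half of these. By Theorem \ref{thm:complete}, all remaining relations are already present in bounded order.

\section*{Appendix: A lemma on the Capelli polynomial}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

The following lemma is classical, and part (3) is due to Razmyslov \cite{Raz}. We include the short proof. Put $N=D^2$ and
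\[
c_D(x;y)=\sum_{\pi\in\mathfrak S_N}\operatorname{sgn}(\pi)\,y_0x_{\pi(1)}y_1x_{\pi(2)}\cdots x_{\pi(N)}y_N .
\]

\begin{lem}\label{lem:Capelli}
Let $K$ be a field.
\begin{itemize}
\item[\rm(1)] The polynomial $c_D$ vanishes on $\Mat_{D'}(K)$ for $D'<D$.
\item[\rm(2)] It does not vanish identically on $\Mat_D(K)$.
\item[\rm(3)] For $\alpha,x_j,y_j\in\Mat_D(K)$ we have
\[
\sum_{j=1}^Nc_D(x_1,\dots,\alpha x_j,\dots,x_N;y)=D\tr(\alpha)\,c_D(x;y).
\]
\end{itemize}
\end{lem}

\begin{proof}
The polynomial is multilinear and alternating in $x_1,\dots,x_N$, which gives (1). On $\Mat_D(K)$ it factors through the top exterior power. Left multiplication by $\alpha$ acts on this line, as a derivation, through its trace $D\tr(\alpha)$. This gives (3). For (2), let $x_j=E_{a_jb_j}$ run through the matrix units, and put $y_0=E_{1a_1}$, $y_j=E_{b_ja_{j+1}}$ for $0<j<N$, and $y_N=E_{b_N1}$. Only the identity permutation contributes, and the value is $E_{11}$.
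\end{proof}

\end{document}
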